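# A $((k+1)/3+\varepsilon)$-approximation for linear matroid $k$-parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time $((k+1)/3+\varepsilon)$-approximation for unweighted matroid $k$-parity on linear matroids. For every $k\ge3$ this improves the ratio $k/2+\varepsilon$ of Lee, Sviridenko and Vondrák. In particular, the ratio for the intersection of three linear matroids drops from $3/2+\varepsilon$ to $4/3+\varepsilon$, matching the best ratio known for 3-dimensional matching. For arbitrary matroids given by an oracle, we obtain $(k+2)/3$ in quasi-polynomial time.

## 1. Introduction

In **matroid $k$-parity**, the ground set of a matroid $M$ is partitioned into $N$ *blocks* of size $k$. A set of blocks is *feasible* if its union is independent. We seek a largest feasible set. Smaller blocks can be padded with coloops.

The problem contains $k$-set packing. It also contains $k$-matroid intersection and $k$-matchoid: take the direct sum of the matroids, and let the copies of each item form a block. An instance is *linear* if $M$ is given by a matrix over a finite field or over $\mathbb Q$.

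### Previous results

For $k$-set packing, Halldórsson [10] obtained the ratio $(k+2)/3$ in quasi-polynomial time using swaps of logarithmic size. Cygan, Grandoni and Mastrolilli [5] improved this to $(k+1)/3+\varepsilon$. Sviridenko and Ward [16] showed that suitably structured logarithmic swaps can be found in polynomial time by color coding [1], which gave $(k+2)/3$. Cygan [4] and Fürer and Yu [8] reached $(k+1)/3+\varepsilon$ in polynomial time. These arguments rely on feasibility being determined by pairwise conflicts, which fails for matroids.

For matroid $k$-parity, Lee, Sviridenko and Vondrák [12] obtained $k/2+\varepsilon$ in 2010. Singer and Thiery [15] reached $k/2+o(k)$ for weighted and monotone submodular objectives.

Recently, Hajiaghayi and Mittal [9] obtained the asymptotically optimal ratio $(1/4+\varepsilon)k$ for $k$-matroid intersection and $k$-matchoid, for sufficiently large $k$. Their algorithmic theorem covers neither matroid $k$-parity nor small $k$. To my knowledge, even for linear matroids, $k/2+\varepsilon$ has remained the best ratio for matroid $k$-parity for every $k\ge3$, and $3/2+\varepsilon$ for 3-matroid intersection.

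### New results

**Theorem 1.** For fixed $k\ge3$ and $\varepsilon>0$, there is a randomized polynomial-time algorithm for linear matroid $k$-parity that always returns a feasible set $A$. With probability at least $1-1/N$,
$$\mathrm{OPT}\le\Big(\frac{k+1}{3}+\varepsilon\Big)|A|.$$
In particular, the intersection of three matroids represented over a common field has a $(4/3+\varepsilon)$-approximation.

**Theorem 2.** For fixed $k\ge3$, matroid $k$-parity with an independence oracle has a deterministic $(k+2)/3$-approximation running in time $N^{O(\log N)}$.

The ratio in Theorem 2 is below $k/2$ for $k\ge5$. The ratio in Theorem 1 is essentially the limit of the method: already for set packing, swaps of size $O(N^{1/5})$ cannot beat $(k+1)/3$ [8]. For intersections and matchoids with large $k$, the result of [9] is stronger than ours.

### Ideas and credit

We follow the plan of Sviridenko and Ward. We show that a poor solution admits a logarithmic-size improvement of restricted shape, and we find such an improvement in time single-exponential in its size.

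The restriction we use is that, apart from two extra elements, *only two elements of each removed block need to be deleted*. The existence proof uses the rounds of single conflicts from [5] and a matroid analogue of the "binocular" lemma of Berman and Fürer [2]. Its pruning step is in the spirit of the induction in [12].

For the search, color coding is replaced by random projection and exterior algebra, as in [3, 7, 13]. Those tools find small independent sets. We must also choose what to remove, and the resulting determinant expands into a sum over arbitrary graphs. We show that for our restricted swaps it suffices to sum over *forests*, which dynamic programming can do.

Beyond standard matroid theory and linear algebra, the proofs use only the Schwartz–Zippel lemma.

## 2. Swaps

Fix a feasible set $A$. Let $n=|A|$, and let $U$ be the union of its blocks.

A **swap** is a pair $(Z,S)$, where $Z\subseteq U$ and $S$ is a set of blocks, such that $U\setminus Z$ is disjoint from $\bigcup S$ and $(U\setminus Z)\cup\bigcup S$ is independent.

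- Its **size** is the number of blocks of $A$ that meet $Z$.
- Its **excess** is $\sum_{a\in A}\max(|Z\cap a|-2,0)$.
- It is **improving** if $|S|$ exceeds its size.

Given an improving swap, removing the blocks that meet $Z$ and adding $S$ gives a larger feasible set.

Throughout, $0<\varepsilon\le1$ and
$$\lambda(\varepsilon,m)=1+4\lceil4/\varepsilon\rceil\big(2+\log_{3/2}(2m)\big).$$

**Proposition 3 (existence).** Let $B$ be feasible.

(a) If $M$ is linear and $|B|>(\frac{k+1}{3}+\varepsilon)n$, there is an improving swap of excess at most 2 and size at most $k^{1/\varepsilon}(\lambda(\varepsilon,kN)+k)$.

(b) If $M$ is arbitrary and $|B|>\frac{k+2}{3}n$, there is an improving swap of size at most $k\lambda(1,kN)+k$.

**Proposition 4 (search).** Fix $k$. Given a linear instance, a feasible set $A$ and an integer $t$, a randomized algorithm either returns a larger feasible set or reports failure. It runs in time $2^{O(kt)}$ times a polynomial in the input length. If there is an improving swap of size at most $t$ and excess at most 2, it succeeds with probability at least $1/2$.

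*Proof of Theorems 1 and 2.* For Theorem 1, let $t=O_{k,\varepsilon}(\log N)$ be the bound in Proposition 3(a), rounded up. Start with $A=\emptyset$. Run the search $\lceil2\log_2(N+1)\rceil$ times. If some run succeeds, replace $A$ and repeat; otherwise stop. There are at most $N+1$ iterations. In each, the probability of stopping at a set that violates the guarantee is at most $(N+1)^{-2}$.

For Theorem 2, use Proposition 3(b) and enumerate all exchanges of $O(\log N)$ blocks. ∎

## 3. Exchange systems

We use a weak form of Schrijver's linking systems [14]. An **exchange system** consists of disjoint finite sets of *rows* and *columns*, and a family of subsets of their union, called **states**. Every state has equally many rows and columns. The empty set and the whole ground set (the *top state*) are states. Finally:

> **Interpolation.** Let $P\subseteq Q$ be states and let $X$ be a set of rows of $Q\setminus P$. Then there is a state $P'$ with $P\subseteq P'\subseteq Q$ such that the rows of $P'\setminus P$ are exactly $X$. The same holds for columns.

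Thus, staying between $P$ and $Q$, we can *add* prescribed rows to $P$ or *delete* prescribed rows from $Q$. Equally many columns, which we do not control, are added or deleted with them. The same is true with rows and columns interchanged.

Some rows are grouped into disjoint nonempty **row blocks**; the other rows are **free**. Some columns are grouped into disjoint nonempty **column blocks**. For a state $P$, put
$$\operatorname{size}(P)=\#\{\text{row blocks meeting }P\},$$
$$\operatorname{val}(P)=\#\{\text{column blocks contained in }P\}-\operatorname{size}(P).$$
The system is **linear** if its states are the index sets of the nonsingular square submatrices of some matrix.

**The system of $A$ and $B$.** Extend $U$ to a base $\mathcal R$ of $M$, and $\bigcup B$ to a base $\mathcal C$. Using parallel copies, regard these bases as disjoint. The rows are $\mathcal R$, with row blocks $A$. The columns are $\mathcal C$, with column blocks $B$. A set $P$ is a state if $\mathcal R\triangle P$ is a base.

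To check interpolation for rows $X$, extend the independent set $(\mathcal R\triangle P)\setminus X$ to a base using elements of $\mathcal R\triangle Q$. Only columns of $Q\setminus P$ can be added. For columns $X$, remove from $\mathcal R\triangle Q$ the columns of $Q\setminus P$ outside $X$, and extend using $\mathcal R\triangle P$. Only rows of $Q\setminus P$ can be added.

A state $P$ gives the swap $(P\cap U,\{b\in B:b\subseteq P\})$. This swap has size $\operatorname{size}(P)$ and is improving if $\operatorname{val}(P)\ge1$. We call its excess the excess of $P$. If $M$ is linear, then so is the system: use the matrix expressing $\mathcal C$ in the basis $\mathcal R$.

**Intervals.** For states $P\subseteq Q$, the system $[P,Q]$ has ground set $Q\setminus P$, and $K$ is a state of it when $P\cup K$ is a state. Its row blocks are the nonempty sets $a\cap Q$, for row blocks $a$ disjoint from $P$. Its column blocks are the nonempty sets $b\setminus P$, for column blocks $b\subseteq Q$.

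In this system, $K$ has value $\operatorname{val}(P\cup K)-\operatorname{val}(P)$ and size $\operatorname{size}(P\cup K)-\operatorname{size}(P)$. Intervals of linear systems are linear, by taking Schur complements.

**Lemma 5.** Suppose column blocks have at most $d$ columns. Let $P$ be a state with $g=1-\operatorname{val}(P)\ge1$. Let $Q$ be inclusion-minimal among states of positive value containing $P$, and put $p=\operatorname{size}(Q)-\operatorname{size}(P)$. Then:

1. Every row block that meets $Q$ but not $P$ has at least two rows in $Q$.
2. $Q\setminus P$ has at most $d(p+g)$ rows.

*Proof.* If such a row block has just one row in $Q$, delete that row. The size drops by one and at most one column block is lost. The value does not drop, contradicting minimality.

Deleting a column of $Q\setminus P$ lowers the value by at most one. It does not lower the value unless the column belongs to a block contained in $Q$. Hence $\operatorname{val}(Q)=1$, and every column of $Q\setminus P$ belongs to one of the $p+g$ column blocks contained in $Q$ but not in $P$. ∎

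A **single** of a state $P$ is a column block with exactly one column outside $P$. A **round** is a chain of states $P\subseteq P'\subseteq P''$ such that:

- every column of $P'\setminus P$ is the missing column of a single of $P$;
- $P''$ meets the same row blocks as $P'$.

If $P'\setminus P$ has $\rho$ rows, then
$$\operatorname{val}(P')-\operatorname{val}(P)=\rho-\big(\operatorname{size}(P')-\operatorname{size}(P)\big)\ge0.\tag{1}$$
This difference is zero exactly when the new rows lie in $\rho$ distinct row blocks disjoint from $P$. Also $\operatorname{val}(P'')\ge\operatorname{val}(P')$.

A round may involve very many blocks. The next lemma shows that an improvement needs few of them.

**Lemma 6 (pruning).** Suppose column blocks have at most $d\ge2$ columns. Let $P\subseteq P'\subseteq P''$ be a round with $g=1-\operatorname{val}(P)\ge1$. Let $Q\supseteq P''$ be a state of positive value, and put $p=\operatorname{size}(Q)-\operatorname{size}(P'')$. Then there is a state $Q^*$ of positive value with $P\subseteq Q^*\subseteq Q$ and
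$$\operatorname{size}(Q^*)-\operatorname{size}(P)\le(d-1)p+dg.$$

*Proof.* First suppose $\operatorname{val}(P')\ge1$. Choose a minimal state $Q^*$ of positive value between $P$ and $P'$. Let it meet $p^*$ new row blocks and have $\rho$ rows outside $P$. By Lemma 5 and its proof, $\operatorname{val}(Q^*)=1$ and $\rho\ge2p^*$. By (1), applied to $P\subseteq Q^*$, we have $g=\rho-p^*$. Therefore
$$p^*\le g,\qquad \rho\le2g.\tag{2}$$

Now suppose $g'=1-\operatorname{val}(P')\ge1$; note that $g'\le g$. Choose a minimal state $Q_1$ of positive value between $P'$ and $Q$. It meets $p_1\le p$ row blocks that are disjoint from $P'$.

By Lemma 5, at most $d(p_1+g')-2p_1$ rows of $Q_1\setminus P'$ lie in blocks meeting $P'$. By (1), at most $g-g'$ row blocks disjoint from $P$ have two or more rows in $P'$. So the number of row blocks disjoint from $P$ with two or more rows in $Q_1$ is at most
$$p_1+(d-2)p_1+dg'+(g-g')\le(d-1)p+dg.$$
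Choose a minimal state $Q^*$ of positive value between $P$ and $Q_1$. By Lemma 5, every row block meeting $Q^*$ but not $P$ is among those just counted. ∎

For $d=2$, each round therefore costs only an additive $2g$.

## 4. A binocular lemma for matroids

The following lemma is the only use of linearity in the existence proof. It is an instance of the exchange property of Pfaffian degrees, familiar from valuated delta-matroids [6]. See [11] for related bounds on augmenting paths in linear matroid parity.

**Lemma 7.** Partition the ground set of a linear system into two-element sets, called *pairs*, and a set $T$ of *terminals*. For every $y\in T$, there are $z\in T\setminus\{y\}$ and states $K_1,K_2$, neither of which splits a pair, such that:

- $K_1\cap T=\{y,z\}$ and $K_2\cap T=T\setminus\{y,z\}$;
- the number of pairs inside $K_1$ is at most the number of pairs outside $K_2$.

*Proof.* Let $H$ be the matrix of the system and put
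$$\Gamma=\begin{pmatrix}0&H\\-H^{\mathsf T}&0\end{pmatrix}.$$
The principal Pfaffian $\operatorname{Pf}\Gamma[K]$ is nonzero exactly when $K$ is a state.

Suppose there are $\pi$ pairs, with union $\Pi$. Let $\Theta$ be the alternating matrix with entries $\pm\theta_e$ at each pair $e$ and zeros elsewhere, where the $\theta_e$ are indeterminates. Order $\Pi$ before $T$. For $J\subseteq T$, put
$$F(J)=\operatorname{Pf}(\Gamma+\Theta)[\Pi\cup J]
=\sum_E\pm\Big(\prod_{e\in E}\theta_e\Big)\operatorname{Pf}\Gamma\big[(\Pi\cup J)\setminus\textstyle\bigcup E\big],$$
where $E$ ranges over sets of pairs.

If $F(J)\ne0$, its degree is the largest number of pairs omitted by a state that splits no pair and has terminal set $J$. Since the empty set and the ground set are states, $\deg F(\emptyset)=\pi$ and $F(T)\ne0$.

Let $G$ be the Schur complement of $(\Gamma+\Theta)[\Pi]$ in $\Gamma+\Theta$. It is an alternating matrix indexed by $T$, and $F(J)=F(\emptyset)\operatorname{Pf}G[J]$. Expanding $\operatorname{Pf}G$ along $y$ gives
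$$F(\emptyset)F(T)=\sum_{z\in T\setminus\{y\}}\pm F(\{y,z\})F(T\setminus\{y,z\}).$$
The left side is nonzero and has degree at least $\pi$, so the same is true of some summand. Take $K_1$ and $K_2$ attaining the degrees of its two factors. ∎

**Lemma 8.** Consider a system with at most $m$ rows whose column blocks have at most two columns. Suppose its top state has $\operatorname{val}>\varepsilon\cdot\operatorname{size}$. If $\varepsilon=1$, or if the system is linear, then some state has positive value and size at most $\lambda(\varepsilon,m)$.

*Proof.* **A minimal subsystem.** Choose an inclusion-minimal state $\Omega$ with $\operatorname{val}(\Omega)>\varepsilon\operatorname{size}(\Omega)$, and work in $[\emptyset,\Omega]$. Minimality has three consequences.

- Every column belongs to a column block, since otherwise we could delete it.
- Every row block has at least two rows. Deleting a one-row block would lower the size without lowering the value.
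- If $\varepsilon=1$, every row block has at least three rows. Deleting a two-row block would lower the size by one and the value by at most one.

Call a row block *light* if it has two rows, and *heavy* otherwise.

**A potential.** A state is *closed* if it contains all free rows and every row block it meets. Let $h$ be the number of free rows plus the number of one-column blocks. For a closed state $P$, let $\sigma(P)$ be its number of singles, and define
$$\phi(P)=h+\sum_{\text{row blocks }a\subseteq P}(|a|-2).$$
Sum the identity $2-|b\setminus P|=|b\cap P|+(2-|b|)$ over all column blocks $b$. Since $P$ has equally many rows and columns, this gives
$$\sigma(P)+2\operatorname{val}(P)=\phi(P).\tag{3}$$

In particular, $0<\phi(\Omega)=2\operatorname{val}(\Omega)\le2m$. Hence either $h\ge1$ or a heavy block exists. By interpolation, there is a closed state $P_0$ of size at most 1 with $\phi(P_0)\ge1$. Its value is at least $-1$.

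**Claim.** Let $P$ be closed, with $\sigma=\sigma(P)\ge1$. In at most $L=\lceil4/\varepsilon\rceil$ consecutive rounds, we can reach a closed state $P^+$ such that $\operatorname{val}(P^+)>\operatorname{val}(P)$ or $\phi(P^+)\ge\phi(P)+\sigma/2$.

The claim implies the lemma. Neither the value nor $\phi$ ever decreases. While the value is nonpositive, (3) gives $\sigma\ge\phi\ge1$. Each application of the claim then raises the value or multiplies $\phi$ by at least $3/2$. Starting from $P_0$, we reach positive value within $L(2+\log_{3/2}(2m))$ rounds.

Stop at the first round that ends with positive value. Apply Lemma 6 backwards through the rounds, with $d=2$ and $g\le2$. Each round contributes at most 4 to the size, and $P_0$ contributes at most 1.

**Proof of the claim when $\varepsilon=1$.** Add the missing columns of all singles. Then close the state by adding the remaining rows of the blocks it meets. If the value has not increased, (1) shows that we have met $\sigma$ new row blocks. They are all heavy, so $\phi$ increases by at least $\sigma$.

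**Proof of the claim for linear systems.** Partition $\Omega\setminus P$ as follows. The *pairs* are the light row blocks and the two-column blocks that are disjoint from $P$. The *terminals* are the rows of heavy blocks outside $P$ and the $\sigma$ missing columns of the singles of $P$. Call a state $Q\supseteq P$ *paired* if it splits no pair.

Suppose $Q$ is paired and omits a terminal column $y$. Apply Lemma 7 in $[Q,\Omega]$, obtaining $z,K_1,K_2$. The state $Q\cup K_2$ omits exactly $y$, $z$, some number $\alpha$ of row pairs, and some number $\beta$ of column pairs.

If $z$ is a row then $\beta=\alpha$, and otherwise $\beta=\alpha-1$. In both cases, $Q\cup K_2$ contains all but $\alpha+1$ column blocks. It meets all but $\alpha$ row blocks, since a heavy block loses at most one row. By minimality of $\Omega$,
$$\operatorname{val}(\Omega)-1\le\varepsilon(\operatorname{size}(\Omega)-\alpha)<\operatorname{val}(\Omega)-\varepsilon\alpha.$$
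Hence $\alpha<1/\varepsilon$. The paired state $Q\cup K_1$ therefore contains $y$ and at most $\alpha+\beta<2/\varepsilon$ more pairs than $Q$.

Repeating this, starting from $Q=P$, gives a paired state $Q$ that contains all terminal columns and fewer than $2\sigma/\varepsilon$ pairs.

Now return to $P$ and perform $L$ rounds *inside $Q$*. In each round, first add the missing columns of all current singles. Then add the missing rows of all light blocks met. These elements lie in $Q$, because $Q$ is paired and contains all terminal columns. If the value ever increases, close the state in $\Omega$ and stop. Closing meets no new row block, so it can be included in the second step of the current round.

Suppose the value never increases. Let $\sigma_i$ be the number of singles after round $i$, with $\sigma_0=\sigma$. By (1), the first step of round $i$ adds one row from each of $\sigma_{i-1}$ new row blocks. Say $h_i$ of these are heavy. After that step there are no singles.

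The second step adds $\sigma_{i-1}-h_i$ rows and as many columns. These columns complete no block, so each creates a single. Thus $\sigma_i=\sigma_{i-1}-h_i$, and round $i$ uses $\sigma_i$ new light blocks of $Q$. It follows that
$$L\sigma_L\le\sigma_1+\dots+\sigma_L<2\sigma/\varepsilon.$$
So $\sigma_L<\sigma/2$, and we have met $\sum_i h_i>\sigma/2$ new heavy blocks. Closing the final state proves the claim. ∎

## 5. Proof of Proposition 3

Work in the system of $A$ and $B$, which has at most $kN$ rows. Let $P_0$ be a state whose rows are exactly the free rows. It has size 0. If its value is positive we are done, so assume $\operatorname{val}(P_0)=0$. Then $n\ge1$, since otherwise $P_0$ would be the top state, of value $|B|>0$.

### Part (a)

Call a state *thin* if it contains all free rows and exactly two rows of every row block it meets. We construct thin states $P_0\subseteq P_1\subseteq\cdots$.

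While $P_i$ has value 0 and at least $\varepsilon n$ singles, add the missing columns of all its singles to obtain $P'$.

- If $\operatorname{val}(P')\ge1$, stop. By (2), there is a state $Q\supseteq P_i$ of positive value with at most two additional rows.
- Otherwise, by (1), the new rows lie in distinct new row blocks. Add *just one* further row from each of these blocks. This completes a round and gives a thin state $P_{i+1}$.

Each completed round increases the size by at least $\varepsilon n$. So the process ends at some $P_r$ with $r\le1/\varepsilon$.

We claim that some state $Q\supseteq P_r$ has positive value, excess at most 2, and
$$\operatorname{size}(Q)-\operatorname{size}(P_r)\le\lambda(\varepsilon,kN).\tag{4}$$
This is clear if we stopped in the first case above, or if $\operatorname{val}(P_r)\ge1$.

In the remaining case, $P_r$ has value 0 and $n_1<\varepsilon n$ singles. Put $s=\operatorname{size}(P_r)$, and let $n_2$ count the column blocks with exactly two columns outside $P_r$. Exactly $|B|-s$ column blocks are not contained in $P_r$. Exactly $kn-2s$ rows, and hence as many columns, lie outside $P_r$. Therefore
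$$3(|B|-s)-2n_1-n_2\le kn-2s,$$
which gives
$$n_2\ge3|B|-kn-s-2n_1>(n-s)+\varepsilon n.$$

Add the missing columns of these $n_2$ blocks to $P_r$, obtaining a state $\Omega$. The linear system $[P_r,\Omega]$ has $n_2$ column blocks, each with two columns, and at most $n-s$ row blocks. Its top state has value greater than $\varepsilon n$, so Lemma 8 applies.

We obtain a state $Q$ of positive value between $P_r$ and $\Omega$ that satisfies (4). Choose it inclusion-minimal, and let it meet $p$ new row blocks. By Lemma 5, applied in the interval, $Q\setminus P_r$ has at most $2p+2$ rows, with at least two in each new block. Since $P_r$ is thin, $Q$ has excess at most 2. This proves the claim.

Finally, apply Lemma 6 backwards through the $r$ rounds, with $d=k$ and $g=1$. Passing to a subset cannot increase the excess. Each application replaces the bound $p$ by $(k-1)p+k$, and so multiplies $p+k$ by at most $k$. The resulting state has positive value, excess at most 2, and size at most $k^{1/\varepsilon}(\lambda(\varepsilon,kN)+k)$.

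### Part (b)

Let $n_1$ and $n_2$ count the column blocks with one and two columns outside $P_0$, respectively. Then $3|B|-2n_1-n_2\le kn$, so $n_2>2(n-n_1)$.

Add the missing columns of all singles to obtain $P'$. If $\operatorname{val}(P')\ge1$, then (2) gives an improving swap of size at most 1. Otherwise $\operatorname{size}(P')=n_1$. Add the missing columns of the $n_2$ blocks to obtain $\Omega$.

The top state of $[P',\Omega]$ has size $s'\le n-n_1$ and value $n_2-s'>s'$. Apply Lemma 8 with $\varepsilon=1$, which does not need linearity. Then apply Lemma 6 to the round $P_0\subseteq P'\subseteq P'$, with $d=k$ and $g=1$. ∎

## 6. Proof of Proposition 4

Put $p=t+1$. All random field elements are drawn independently and uniformly from a set $\Phi$ with
$$|\Phi|=2\big((k+1)p+2p(2N+1)\big).$$
If the field $\mathbb F$ is too small, first pass to an extension of polynomial size.

### 6.1 Guessing and projecting

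Suppose $(Z^*,S^*)$ is an improving swap of size at most $t$ and excess at most 2. By discarding blocks, assume that $|S^*|$ equals the size plus one. Thus $|S^*|\le p$.

At most two blocks of $A$ contain three or more elements of $Z^*$. We try all $O(N^2)$ possibilities for the set $A_1$ of these blocks, and analyze the correct one. Put
$$A_0=A\setminus A_1,\qquad U_0=\bigcup A_0,\qquad g=|A_1|+1.$$

Each block, as a candidate for insertion, is a list of $k$ vectors. If $k$ is odd, append to each list a unit vector in its own new coordinate, leaving $U_0$ unchanged. All lists now have the same even length $\kappa\le k+1$. This does not affect which swaps are valid.

Write the ambient space as $\operatorname{span}(U_0)\oplus W$, and put $D=\kappa p$. Apply the linear map that is the identity on $\operatorname{span}(U_0)$ and a random matrix $W\to\mathbb F^D$ on $W$. This step plays the role of the random coloring.

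Vectors that are independent after the projection were independent before it. Conversely, the $W$-components of the vectors of $S^*$ span a space of dimension at most $D$. By Schwartz–Zippel, the random map is injective on this space with probability at least $1-D/|\Phi|$. In that event, $U_0\setminus Z^*$ and the vectors of $S^*$ remain jointly independent. Assume this event occurs, and work with the projected vectors.

### 6.2 Certificates

Let $\Lambda$ be the exterior algebra with generators $e_u$ for $u\in U_0$, and $f_1,\dots,f_D$. We use the following notation.

- $\omega_b$ is the product of the $\kappa$ vectors of block $b$, and $\omega_S=\prod_{b\in S}\omega_b$. The $\omega_b$ have even degree, so they commute. Also $\omega_b^2=0$.
- $\partial_u$ is contraction at $e_u$. It sends $e_u$ to 1 and the other generators to 0, and satisfies $\partial_u(XY)=(\partial_uX)Y+(-1)^{\deg X}X\,\partial_uY$. Contractions anticommute and square to zero.
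- $\partial_Z$ is the product of the $\partial_u$ for $u\in Z$, in a fixed order.
- $\langle X\rangle$ is the result of setting all $e$-generators in $X$ to zero.

Multiplying $\omega_S$ by $\prod_{u\in U_0\setminus Z}e_u$ shows the following.

> $(*)$ The set $U_0\setminus Z$ and the vectors of $S$ are jointly independent if and only if $\langle\partial_{Z'}\omega_S\rangle\ne0$ for some $Z'\subseteq Z$.

A *couple* is a two-element subset of a block of $A_0$. A **certificate** is a pair $(Z,S)$ such that $|S|\le p$, the set $Z$ is a union of at most $|S|-g$ disjoint couples, and $\langle\partial_Z\omega_S\rangle\ne0$.

Given a certificate, remove from $A_0$ the blocks meeting $Z$ and add $S$. By $(*)$, the result is feasible, and it has at least $|A_0|+g=|A|+1$ blocks.

**Lemma 9.** A certificate exists.

*Proof.* Consider the pairs $(Z,S)$ with $Z\subseteq U_0$ and $|S|\le p$ such that:

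- $Z$ has at most two elements in each block;
- $Z$ meets at most $|S|-g$ blocks;
- $U_0\setminus Z$ and the vectors of $S$ are jointly independent.

The pair $(Z^*\cap U_0,S^*)$ is one of them. Choose one with $|Z|$ minimum.

Suppose some block contains exactly one element $u$ of $Z$. Putting $u$ back creates at most one circuit. Since $U_0$ is independent, that circuit can be destroyed by discarding one block of $S$. The resulting pair contradicts minimality.

So $Z$ is a union of couples from distinct blocks. By $(*)$ and minimality, $\langle\partial_Z\omega_S\rangle\ne0$. ∎

Let $\mathcal A\subseteq A_0$ and let $\mathcal S$ be a set of blocks. Call $(\mathcal A,\mathcal S)$ **good** if some certificate has $Z\subseteq\bigcup\mathcal A$ and $S\subseteq\mathcal S$. We now show how to test goodness.

For $i,j\in[p]$, introduce indeterminates and put
$$\beta_i=\sum_{b\in\mathcal S}x_{i,b}\,\omega_b,\qquad
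\Delta_j=\sum_{uv}y_{j,uv}\,\partial_u\partial_v.$$
Here $uv$ ranges over the couples in blocks of $\mathcal A$, each in one fixed order. For $I,J\subseteq[p]$, define
$$\mathsf Z(I,J)=\Big\langle\prod_{j\in J}\Delta_j\ \prod_{i\in I}\beta_i\Big\rangle.$$

Different assignments of blocks to $I$ and couples to $J$ give different monomials in $x,y$. Assignments with a repeated block or overlapping couples contribute zero. Hence
$$(\mathcal A,\mathcal S)\text{ is good}\iff
\mathsf Z(I,J)\ne0\text{ for some }I,J\text{ with }|I|-|J|\ge g.\tag{5}$$

Computing $\mathsf Z(I,J)$ directly could involve $N^{\Theta(p)}$ monomials in the $e_u$. The next step avoids this.

### 6.3 Only forests matter

The following argument is a finite version of the linked-cluster expansion from physics.

For each $i\in[p]$, introduce a private copy $e_{u,i}$ of every $e_u$, with contraction $\partial_{u,i}$. The generators $f_1,\dots,f_D$ remain shared. Let $\beta_i^{(i)}$ be $\beta_i$ written in the $i$-th copy, and put
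$$\Delta_j^{(i,i')}=\sum_{uv}y_{j,uv}\,\partial_{u,i}\partial_{v,i'}.$$

A *graph on $(I,J)$* is a map $G:J\to I\times I$. We regard it as a directed multigraph with vertex set $I$ and edge set $J$, with loops allowed. Components, trees and forests refer to the underlying undirected multigraph. Its weight is
$$w(G)=\Big\langle\prod_{j\in J}\Delta_j^{G(j)}\ \prod_{i\in I}\beta_i^{(i)}\Big\rangle,$$
where $\langle\cdot\rangle$ sets all $e_{u,i}$ to zero.

Let $\mu$ be the homomorphism that identifies each $e_{u,i}$ with $e_u$. The Leibniz rule gives $\partial_u\mu=\mu\sum_i\partial_{u,i}$. Therefore
$$\mathsf Z(I,J)=\sum_{G\text{ on }(I,J)}w(G).$$

The weights lie in the commutative ring $R$ of even elements in $f_1,\dots,f_D$, with coefficients in $\mathbb F[x,y]$. The weight of a graph is the product of the weights of its components. Indeed, all the factors and operators are even, and the operators of a component act only on that component's copies of the $e_u$.

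Let $\mathsf F(I,J)$ be the total weight of the forests on $(I,J)$.

**Lemma 10.** The pair $(\mathcal A,\mathcal S)$ is good if and only if $\mathsf F(I,J)\ne0$ for some $I,J$ with $|I|-|J|\ge g$.

*Proof.* Let $\mathsf C(I,J)$ be the total weight of the graphs on $(I,J)$ with no tree component. Adjoin to $R$ commuting variables $\xi_i,\eta_j$ with $\xi_i^2=\eta_j^2=0$. Put
$$\mathsf Z=\sum_{I,J}\mathsf Z(I,J)\prod_{i\in I}\xi_i\prod_{j\in J}\eta_j,$$
and define $\mathsf F$ and $\mathsf C$ in the same way. Every graph splits uniquely into its tree components and the rest, so
$$\mathsf Z=\mathsf F\,\mathsf C.$$

Give each $\xi_i$ degree 1, each $\eta_j$ degree $-1$, and $R$ degree 0. A graph with no tree component has at least as many edges as vertices. So every term of $\mathsf C$ has degree at most 0.

The constant term of $\mathsf C$ is 1, so $1-\mathsf C$ is nilpotent. Hence $\mathsf C^{-1}=\sum_{r\ge0}(1-\mathsf C)^r$ exists, and its terms also have degree at most 0. From $\mathsf Z=\mathsf F\mathsf C$ and $\mathsf F=\mathsf Z\mathsf C^{-1}$, we see that $\mathsf Z$ has a nonzero term of degree at least $g$ exactly when $\mathsf F$ does. Now apply (5). ∎

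### 6.4 Summing over forests

For a tree $G$ with root $i$, define $\tau(G,i)$ by the formula for $w(G)$, except that the root's generators $e_{u,i}$ are renamed $e_u$ instead of being set to zero. This element is even, has degree at most $\kappa$ in the $e_u$, and satisfies $\langle\tau(G,i)\rangle=w(G)$.

For even $X,Y$, define the bilinear operation
$$X\star_jY=\sum_{uv}y_{j,uv}\Big((\partial_uX)\langle\partial_vY\rangle-(\partial_vX)\langle\partial_uY\rangle\Big).$$

Join disjoint rooted trees $(G_1,i)$ and $(G_2,i')$ by a new edge $j$ between their roots, keeping $i$ as the root. The sum of $\tau$ over the two orientations of $j$ is
$$\tau(G_1,i)\star_j\tau(G_2,i').$$
The orientation $(i,i')$ gives the first term of $\star_j$, by the Leibniz rule. The other orientation gives the second, because $\partial_{u,i'}\partial_{v,i}=-\partial_{v,i}\partial_{u,i'}$.

Let $\mathsf T(i,I,J)$ be the sum of $\tau(G,i)$ over all trees on $(I,J)$. It is zero unless $|J|=|I|-1$, and $\mathsf T(i,\{i\},\emptyset)=\beta_i$. If $|I|\ge2$, cut the unique edge at the root that leads towards the vertex $i^*=\min(I\setminus\{i\})$. This gives
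$$\mathsf T(i,I,J)=\sum_{j,I',J',i'}\mathsf T\big(i,\ I\setminus I',\ J\setminus(J'\cup\{j\})\big)\star_j\mathsf T(i',I',J').$$
The sum is over $j\in J$, sets $I'\subseteq I\setminus\{i\}$ containing $i^*$, sets $J'\subseteq J\setminus\{j\}$, and $i'\in I'$.

For forests, $\mathsf F(\emptyset,\emptyset)=1$, and $\mathsf F(\emptyset,J)=0$ when $J\ne\emptyset$. For $I\ne\emptyset$, split off the component containing $i=\min I$:
$$\mathsf F(I,J)=\sum_{\substack{i\in I'\subseteq I\\J'\subseteq J}}\big\langle\mathsf T(i,I',J')\big\rangle\,\mathsf F(I\setminus I',J\setminus J').$$

To test goodness, substitute random elements of $\Phi$ for $x,y$, evaluate these recurrences, and check the condition of Lemma 10. Each coordinate of $\mathsf F(I,J)$ has degree at most $2p$ in $x,y$. So the test errs with probability at most $2p/|\Phi|$.

There are $2^{O(p)}$ table entries, each a sum of $2^{O(p)}$ terms. Each entry has at most $(kN+1)^\kappa2^D$ coordinates. A test therefore takes $2^{O(kt)}(kN)^{O(k)}$ field operations.

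Over $\mathbb Q$, first clear denominators in the projected vectors. Every number computed is then a sum of at most $(pkN)^{O(kp)}$ signed products of $O(kp)$ integers of polynomial length. So all bit lengths are polynomial.

### 6.5 Recovering the improvement

Start with $\mathcal A=A_0$ and with $\mathcal S$ the set of all blocks. This pair is good by Lemma 9. Go through the members of $\mathcal A$ and $\mathcal S$, discarding each one if a fresh test says that the pair remains good.

Goodness is monotone. So if all tests are correct, the final pair is inclusion-minimal among good pairs. Any certificate for it then has $S=\mathcal S$, and its set $Z$ meets every block of $\mathcal A$. Hence $(A_0\setminus\mathcal A)\cup\mathcal S$ is feasible and larger than $A$. We verify this in the original instance before returning it, and report failure if no choice of $A_1$ yields such a set.

For the correct $A_1$, there are at most $2N+1$ tests. Including the projection, the total failure probability is at most
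$$\frac{D+2p(2N+1)}{|\Phi|}\le\frac12.$$
This proves Proposition 4 and completes the proof of Theorem 1. ∎

## 7. What remains open

Theorem 1 uses randomness and a linear representation, and Theorem 2 does not run in polynomial time. We do not know whether the ratio of Theorem 1 is attainable with only an independence oracle. The existence proof uses linearity only through Lemma 7. So a proof of Lemma 8 for all matroids and all $\varepsilon>0$ would give $(k+1)/3+\varepsilon$ for arbitrary matroids in quasi-polynomial time.
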